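\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Msym}{\M^{3\times3}_{\rm sym}}
\newcommand{\Mdev}{\M^{3\times3}_{\rm dev}}
\newcommand{\Mtwo}{\M^{2\times2}_{\rm sym}}
\newcommand{\Mb}{\mathcal M_b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
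\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathbf E}
\newcommand{\Eg}{\widetilde{\mathbf E}_\gamma}
\newcommand{\bR}{\mathbf R}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\Gs}{\Gamma^*}
\newcommand{\Hkin}{\mathbb H_{\rm kin}}
\newcommand{\Hiso}{H_{\rm iso}}
\newcommand{\red}{{\rm red}}
\newcommand{\dev}{{\rm dev}}
\newcommand{\one}{\mathbf 1}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: \em #2.}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
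\DeclareMathOperator{\supp}{supp}

\title[Elasto-plastic plates with vanishing hardening]{Simultaneous homogenization, dimension reduction and vanishing of hardening for elasto-plastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit of the quasistatic evolution of a three-dimensional periodic elasto-plastic plate when its thickness $h$, the period $\eps$ and the hardening modulus $\delta\ge0$ tend to zero together, at arbitrary relative rates. The yield sets of the phases need not be nested.

For $h\ll\eps$ the outcome is governed by $\lambda=\lim\delta\eps/h$. If $\lambda=\infty$, we obtain the two-scale model that Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c derived by an iterated limit and expected to arise in the joint limit. If $0<\lambda<\infty$, hardening disappears from the phases but survives on their interfaces. If $\lambda=0$, the limit is perfectly plastic, with an interfacial dissipation given by a cell problem on an infinite strip. We exhibit a laminate for which different values of $\lambda$ always produce different stresses, so the thresholds are sharp. When $h/\eps$ stays away from zero, the rate of $\delta$ plays no role. The case $\delta=0$ settles a problem left open by Bu\v{z}an\v{c}i\'c, Davoli and Vel\v{c}i\'c.
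\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with effective models for thin composite plates in linearized elasto-plasticity. Three small parameters are present: the thickness $h$, the period $\eps_h$ of the microstructure, and a factor $\delta_h\ge0$ multiplying the hardening energy. We set $\gamma_h:=h/\eps_h$ and $\gamma:=\lim_h\gamma_h\in[0,\infty]$. For $\delta_h=0$, Bu\v{z}an\v{c}i\'c, Davoli and Vel\v{c}i\'c identified the limit evolution for $0<\gamma<\infty$ in \cite{BDV1}. In \cite{BDV2} they treated $\gamma\in\{0,\infty\}$ under the assumption that the yield sets of adjacent phases are nested, and left the general case open \cite[Remark 3.3]{BDV2}. Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{BVZ} avoided that assumption by an iterated limit: first $h\to0$ with $\eps,\delta>0$ fixed, then $\eps,\delta\to0$. They found a two-scale perfectly plastic plate whose interfacial dissipation is an inf-convolution of potentials integrated over the thickness. They also stated the expectation that this model comes out of the joint limit if $\gamma=0$ and the hardening is not too weak. Here we prove this, find the exact threshold, and identify the limit in all the remaining regimes.

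Let us mention the other work on which we build. The variational theory of perfect plasticity is developed in \cite{Temam,DDM}, and that of rate-independent systems in \cite{MR}. Homogeneous plates were derived in \cite{LR} with hardening and in \cite{DM} without it, and two-scale homogenization with hardening was carried out in \cite{MT}. Francfort and Giacomini determined the dissipation on an interface between two perfectly plastic solids and justified it by vanishing hardening \cite{FG12}. In \cite{FG14} they homogenized the resulting model, proving stability of the limit by stress-strain duality instead of recovery sequences; we follow this strategy. They also showed that a vanishing layer of a third material can lower the interfacial dissipation \cite{FG15}, and recently linked the two-scale and one-scale descriptions in a scalar static problem with nested phases \cite{FG26}. For Hencky plasticity in a fixed body, homogenization and vanishing of hardening commute \cite{JS}.

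In a plate the order of the limits does matter. Let $\gamma=0$, and consider a plastic hinge of unit size along an interface, spread over a band whose width is comparable to the thickness. The band occupies a fraction $\gamma_h$ of the cell and carries a plastic strain of order $1/\gamma_h$, so its hardening energy is of order $\delta_h/\gamma_h$. Inside the band the Kirchhoff--Love constraint is not effective. Accordingly, our main result, Theorem~\ref{thm:main}, depends on
\begin{equation}\label{eq:lambda}
\lambda:=\lim_{h\to0}\frac{\delta_h}{\gamma_h}=\lim_{h\to0}\frac{\delta_h\eps_h}{h}\in[0,\infty].
\end{equation}
\begin{itemize}
\item If $\lambda=\infty$, the three-dimensional evolutions converge to the model of \cite{BVZ}.
\item If $0<\lambda<\infty$, that model acquires new internal variables. They live on a strip $\R\times(-\frac12,\frac12)$ attached to each point of the interface, and harden with modulus $\lambda$.
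\item If $\lambda=0$, and in particular if $\delta_h=0$, the limit is perfectly plastic, and its interfacial dissipation is the value of a minimum problem on the strip.
\end{itemize}
Theorem~\ref{thm:sharp} gives a laminate whose limit stresses are pairwise different for $\lambda\in[0,\infty]$. Hence $\delta_h\gg h/\eps_h$ is necessary and sufficient for the model of \cite{BVZ} to be the limit for all materials. For $0<\gamma\le\infty$, Theorem~\ref{thm:gamma} shows that the limit does not depend on $\delta_h$. The case $0<\gamma<\infty$, $\delta_h=0$ of that theorem is the result of \cite{BDV1}, while the case $\gamma=\infty$ solves the second half of the problem in \cite{BDV2}. As in those papers, the evolution is driven by a displacement prescribed on the lateral boundary.

The one-sided concentrations of plastic strain are analyzed in \cite{FG14,BVZ} by unfolding the displacement. We work with the strain alone, and test the Saint-Venant equations with functions of the distance to the interface. That these equations restrict concentrations is a classical principle, see \cite{DPR}. Here it allows us to treat separately the distances much smaller than, comparable to, and much larger than the thickness. For stability, we show that the stresses have a limit in the band whenever $\lambda<\infty$, and that its resultants are the traces of the two-scale stress.

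Section~\ref{sec:prelim} collects notation and auxiliary facts, and Section~\ref{sec:3d} describes the three-dimensional problem. Section~\ref{sec:zero} contains the analysis for $\gamma=0$, and Section~\ref{sec:pos} that for $\gamma>0$.

\section{Notation and preliminary results}\label{sec:prelim}

We write $x=(x',x_3)\in\R^3$, $I:=(-\frac12,\frac12)$ and $\Y:=\R^2/\mathbb Z^2$. The canonical basis of $\R^3$ is $\ee_1,\ee_2,\ee_3$, and $a\odot b:=\sym(a\otimes b)$. Symmetric matrices and trace-free symmetric matrices form the spaces $\M^{N\times N}_{\rm sym}$ and $\M^{N\times N}_{\dev}$. The upper left $2\times2$ block of $A$ is $A^{1,2}$. Planar vectors and matrices are completed by zeros when regarded as three-dimensional.

Let $\omega\Subset\tom\subset\R^2$ be bounded, connected Lipschitz open sets, $\Omega:=\omega\times I$ and $\tO:=\tom\times I$. The symmetrized gradient is denoted by $\E$. The \emph{Kirchhoff--Love displacement with components} $(\bar u,u_3)$, both functions of $x'$, is $u=(\bar u-x_3\nabla u_3,u_3)$; its strain is $\E\bar u-x_3\nabla^2u_3$. Such fields in $BD(\tO)$ and $H^1(\tO;\R^3)$ are characterized by $(\E u)\ee_3=0$, and form the spaces $BD_{KL}(\tO)$ and $H^1_{KL}(\tO)$.

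A \emph{mollifier} is a smooth $\rho\ge0$ with unit integral and support in the unit ball; it need not be even. Its rescalings are denoted by $\rho_r$. In one dimension we put
\begin{equation}\label{eq:g}
g_r:=\rho_r*t^+,\qquad\text{so that } g_r''=\rho_r,\quad 0\le g_r'\le1 .
\end{equation}

Throughout, $h$ runs through a sequence tending to zero, $\eps=\eps_h\to0$, $0\le\delta_h\to0$, and $h,\eps\le1$. We set $\nabla_h:=(\partial_1,\partial_2,h^{-1}\partial_3)$ and $\E_hu:=\sym\nabla_h(u_1,u_2,u_3/h)$. Thus $\E_hu=\E u$ for Kirchhoff--Love displacements.

\subsection{Measures and two-scale convergence}\label{ss:measures}

If $F(y,\xi)\ge0$ is continuous, and sublinear in $\xi$, and $\mu\in\Mb$ is a finite vector measure, then $F(\mu)$ is the measure $F(\cdot,d\mu/d|\mu|)\,|\mu|$. We use the disintegration theorem and Reshetnyak's lower semicontinuity theorem \cite[Theorems 2.28 and 2.38]{AFP}.

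We also use the following facts from \cite{Temam,Demengel}, valid on bounded Lipschitz domains of $\R^N$ and on periodic cells. A distribution $v$ with $\E v\in\Mb$ belongs to $BD\subset L^{N/(N-1)}$, and its norm modulo rigid motions is controlled by $|\E v|$ (the Poincar\'e--Korn inequality). The measure $\E v$ vanishes on $\cH^{N-1}$-null sets. On a $C^1$ hypersurface with normal $\nu$ it has the form $a\odot\nu\,\cH^{N-1}$ with $a\in L^1$. On such a hypersurface, the Hessian of a $BH$ function has the form $a\,\nu\otimes\nu\,\cH^{N-1}$.

For $\psi=\psi(x,y)$, $y\in\Y$, let $[\psi]_h(x):=\psi(x,x'/\eps)$. Then
\begin{equation}\label{eq:chain}
\eps\nabla_h[\psi]_h=\big[(\nabla_y+\eps\nabla_{x'},\ \gamma_h^{-1}\partial_3)\psi\big]_h .
\end{equation}
A bounded sequence $\mu^h$ in $\Mb(\tO)$ or $L^2(\tO)$ \emph{two-scale converges} to $\mu$ if $\int[\psi]_h\,d\mu^h\to\int\psi\,d\mu$ for all $\psi\in C_c(\tO\times\Y)$. Bounded sequences have two-scale convergent subsequences \cite{Allaire,FG14}. In $L^2$ the test functions may be multiplied by bounded measurable functions of $y$, and the convergence is called \emph{strong} if the norms converge as well.

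\subsection{Compatibility of strains and control of the pressure}

For $A,G\in\Msym$ let $A\times G:=\cof(A+G)-\cof A-\cof G$. In any orthonormal basis, and for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:cross}
\begin{split}
(A\times G)_{kk}&=A_{ii}G_{jj}+A_{jj}G_{ii}-2A_{ij}G_{ij},\\
(A\times G)_{ij}&=A_{ik}G_{jk}+A_{jk}G_{ik}-A_{ij}G_{kk}-A_{kk}G_{ij}.
\end{split}
\end{equation}
In particular, for $n\neq0$ we have $(n\otimes n)\times G=0$ if and only if $G=a\odot n$ for some $a$. Integration by parts gives the Saint-Venant equations in the form
\begin{equation}\label{eq:SV}
\int_{\tO}\nabla_h^2\phi\times d\E_hu=0\qquad\text{for all }u\in BD(\tO),\ \phi\in C^2_c(\tO).
\end{equation}
It will be important that the entries $13$ and $23$ of $A\times G$ do not involve $A_{33}$, and that the entry $33$ involves only $A^{1,2}$.

The next lemma is a standard pressure estimate. The traction-free faces remove the usual additive constant.

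\begin{lemma}\label{lem:pressure}
Let $B=B'\times I$, where $B'$ is a square, and let $2\le\ell<\infty$. If $\sigma\in L^2(B;\Msym)$ and $\int_B\sigma:\nabla v=0$ for all $v\in H^1(B;\R^3)$ vanishing on $\partial B'\times I$, then $\|\sigma\|_{L^\ell}\le C(B,\ell)\|\sigma_\dev\|_{L^\ell}$.
\end{lemma}

\begin{proof}
Fix a smooth admissible $v_0$ with $\int_B\Div v_0=1$. Given $f\in L^2(B)$, apply Bogovski\u{\i}'s operator \cite[Section III.3]{Galdi} to $f-(\int f)\Div v_0$ and add $(\int f)v_0$. This gives an admissible $v$ with $\Div v=f$ and $\|\nabla v\|_{L^{\ell'}}\le C\|f\|_{L^{\ell'}}$. The claim follows from $\frac13\int f\tr\sigma=-\int\sigma_\dev:\nabla v$.
\end{proof}

\subsection{Quasistatic evolutions with quadratic energy}

All our models $(\cA,\cQ,\cR)$ have the following structure. The states $z$ form a vector space, which is mapped linearly into a Hilbert space $H$. Scalar products, norms and time derivatives of states refer to their images in $H$, and $\cQ(z)=\frac12\|z\|^2$. A datum $w\in H^1_{KL}(\tO)$ defines the purely elastic state $\bw=(w,\E w,0,\dots)$. The admissible class is $\cA(w)=\bw+\cA(0)$, where $\cA(0)$ is a convex cone. The dissipation $\cR$ is sublinear with values in $[0,\infty]$, satisfies $\cR(z+\bw)=\cR(z)$, and
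\begin{equation}\label{eq:axiom}
z_1\in\cA(w_1),\quad z_2\in\cA(w_2),\quad \cR(z_2-z_1)<\infty\quad\Longrightarrow\quad z_2-z_1\in\cA(w_2-w_1).
\end{equation}
For a curve of states, $\cV_\cR(z;0,t)$ is the supremum of $\sum_k\cR(z(t_{k+1})-z(t_k))$ over all partitions of $[0,t]$.

\begin{definition}
A state $z\in\cA(w)$ is \emph{stable} if $\cQ(z)\le\cQ(\tilde z)+\cR(\tilde z-z)$ for all $\tilde z\in\cA(w)$. Given $w\in W^{1,1}(0,T;H^1_{KL}(\tO))$, a \emph{quasistatic evolution} is a curve of stable states $z(t)\in\cA(w(t))$ such that $\langle z,\dot\bw\rangle$ is integrable and
\begin{equation}\label{eq:balance}
\cQ(z(t))+\cV_\cR(z;0,t)=\cQ(z(0))+\int_0^t\langle z,\dot\bw\rangle\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

The following facts are classical, see \cite{Moreau,DDM}. We prove them in the form in which they will be used.

\begin{lemma}\label{lem:abstract}
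Let $\cS:=\{\zeta\in H:-\langle\zeta,v\rangle\le\cR(v)\text{ for all }v\in\cA(0)\}$.
\begin{enumerate}[label=(\roman*)]
\item A state $z\in\cA(w)$ is stable if and only if its image lies in $\cS$.
\item A quasistatic evolution satisfies $\|z(t_2)-z(t_1)\|\le2\int_{t_1}^{t_2}\|\dot\bw\|$ and, for a.e.\ $t$,
\begin{equation}\label{eq:VI}
\langle\dot z-\dot\bw,z-\zeta\rangle\le0\qquad\text{for all }\zeta\in\cS .
\end{equation}
Its image in $H$ is uniquely determined by $w$ and $z(0)$.
\item A curve of stable states $z(t)\in\cA(w(t))$ that is continuous in $H$ satisfies the inequality $\ge$ in \eqref{eq:balance}.
\end{enumerate}
\end{lemma}

\begin{proof}
For necessity in (i), test stability with $z+rv$ and let $r\downarrow0$. Sufficiency follows from \eqref{eq:axiom} and the convexity of $\cQ$. By \eqref{eq:axiom}, for $\zeta\in\cS$ and $t_1<t_2$,
\begin{equation}\label{eq:incr}
\cR(z(t_2)-z(t_1))\ge-\langle\zeta,z(t_2)-z(t_1)\rangle+\langle\zeta,\bw(t_2)-\bw(t_1)\rangle .
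\end{equation}
An evolution is bounded in $H$ by \eqref{eq:balance}. From \eqref{eq:balance} and \eqref{eq:incr} we get
\[
\tfrac12\|z(t_2)-\zeta\|^2-\tfrac12\|z(t_1)-\zeta\|^2\le\int_{t_1}^{t_2}\langle z-\zeta,\dot\bw\rangle .
\]
Taking $\zeta=z(t_1)$ shows that $M:=\sup_{[t_1,t_2]}\|z-z(t_1)\|$ satisfies $\frac12M^2\le M\int_{t_1}^{t_2}\|\dot\bw\|$. Differentiation gives \eqref{eq:VI}, which implies that the distance between two evolutions does not increase. For (iii), inequality \eqref{eq:incr} with $\zeta=z(t_1)$ and convexity give
\[
\cQ(z(t_2))-\cQ(z(t_1))+\cR(z(t_2)-z(t_1))\ge\langle z(t_1),\bw(t_2)-\bw(t_1)\rangle .
\]
Sum over a partition and let its mesh tend to zero.
\end{proof}

\section{The three-dimensional elasto-plastic plate}\label{sec:3d}

In this section we describe the microstructure and the rescaled three-dimensional problem. We then record two estimates that hold in every regime.

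\subsection{Phase decomposition}

The phases $\Y_i$ are finitely many disjoint open Lipschitz subsets of $\Y$ whose closures cover $\Y$. Let $\Gamma:=\bigcup_i\partial\Y_i$. As in \cite{BVZ}, we assume that $\Gs:=\Gamma\setminus S$ is a $C^2$ submanifold for some compact $S\subset\Gamma$ with $\cH^1(S)=0$. The transversality of $\Gamma$ to the boundary of the unit square, assumed there, is not needed.

Fix a continuous unit normal $\nu$ on $\Gs$. There is an open set $U\subset\Y$ with $U\cap\Gamma=\Gs$ on which the corresponding signed distance $\dd$ from $\Gamma$ is of class $C^2$, and on which $y\in\Y_{i_\pm(y)}$ whenever $\pm\dd(y)>0$, for locally constant indices $i_\pm$. On $U$ we put $\nu:=\nabla\dd$ and $\tau:=(-\nu_2,\nu_1)$. If a quantity $F_i$ is attached to each phase, then $F(y):=F_i$ on $\Y_i$ and $F_\pm:=F_{i_\pm}$ on $U$. In integrals over $\tO$, functions of $y$ are evaluated at $x'/\eps$.

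\medskip\noindent{\bf Elastic and plastic properties.}
Each phase has a symmetric positive definite elasticity tensor $\C_i$ on $\Msym$ that leaves $\Mdev$ invariant, a symmetric positive definite tensor $(\Hkin)_i$ on $\Mdev$, and a modulus $(\Hiso)_i>0$. Its yield set $K_i\subset\Mdev$ is a compact convex neighbourhood of $0$, with support function $\bR_i$. Hence $r_K|\xi|\le\bR_i(\xi)\le R_K|\xi|$ for some $r_K,R_K>0$. The interfacial potential of \cite{FG12} is
\begin{equation}\label{eq:RGamma}
\bR_\Gamma(y,a):=\min\{\bR_-(a^-\odot\nu)+\bR_+(a^+\odot\nu):\ a^-+a^+=a,\ a^\pm\perp\nu\}
\end{equation}
for $y\in\Gs$ and $a\in\R^3$ with $a\perp\nu(y)$.

\medskip\noindent{\bf Reduced quantities.}
For $\xi\in\Mtwo$, let $\M_y\xi$ minimize $\C(y)\zeta:\zeta$ among all $\zeta\in\Msym$ with $\zeta^{1,2}=\xi$. It is characterized by $(\C\M_y\xi)\ee_3=0$. As in \cite{DM,BVZ}, we set
\[
\C^\red\xi:=\C\M_y\xi,\qquad \bR_i^\red(\xi):=\min\{\bR_i(\zeta):\zeta\in\Mdev,\ \zeta^{1,2}=\xi\}.
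\]

\subsection{The rescaled problem}

If $\delta_h>0$, the class $\cA_h(w)$ consists of all
\[
z=(u,e,p,\alpha)\in H^1(\tO;\R^3)\times L^2(\tO;\Msym\times\Mdev\times\R)
\]
such that $\E_hu=e+p$, $\bR(p)\le\alpha$, and $z=\bw$ on $\tO\setminus\overline\Omega$. We set
\[
\cQ_h(z):=\frac12\int_\Omega\C e:e\,dx+\frac{\delta_h}2\int_\Omega\big(\Hkin p:p+\Hiso\alpha^2\big)dx,\qquad
\cR_h(z):=\begin{cases}\int_\Omega\bR(p)\,dx&\text{if }\bR(p)\le\alpha,\\+\infty&\text{otherwise.}\end{cases}
\]
This is the model of \cite[Section 3]{BVZ}, where our $e$ and $p$ are denoted by $\Lambda_he^h$ and $\Lambda_hp^h$.

If $\delta_h=0$, we omit $\alpha$ and all terms containing $\delta_h$, and we allow $u\in BD(\tO)$ and $p\in\Mb(\tO;\Mdev)$. Then $p$ vanishes on $\{x'/\eps\in S\}$, and equals $a\odot\nu\,\cH^2$ with $a\perp\nu$ on $\{x'/\eps\in\Gs\}$. The dissipation $\cR_h(z)$ is the mass of the measure that equals $\bR_i(p)$ in the $i$-th phase and $\bR_\Gamma(a)\cH^2$ on the interfaces. When the interfaces meet $\partial\omega$ in an $\cH^1$-null set, this is the model of \cite{FG12,BDV1}.

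Quasistatic evolutions exist for every stable initial state if $\delta_h>0$ \cite[Theorem 3.5.2]{MR}; for $\delta_h=0$ see \cite{FG12}. Our results apply to any choice of them.

\begin{remark}
Purely kinematic hardening is covered by the same proofs, after deleting the isotropic variables and the constraints on them. So is purely isotropic hardening, since $|p|\le\alpha/r_K$. In that case uniqueness of the variable $q$ below is not asserted.
\end{remark}

\subsection{A priori estimates and admissible stress configurations}

We call a sequence $z^h\in\cA_h(w)$ \emph{bounded} if $\cQ_h(z^h)+|p^h|(\tO)\le C$. Then $|\E_hu^h|(\tO)\le C$, and $u^h$ is bounded in $BD(\tO)$ by the Poincar\'e--Korn inequality.

Let $D^h$ be the dissipation measure, whose mass is $\cR_h(z^h)$. On $\{x'/\eps\in U\}$ we can write
\begin{equation}\label{eq:split}
p^h=p^h_-+p^h_+,\qquad D^h=\bR_-(p^h_-)+\bR_+(p^h_+),
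\end{equation}
where $p^h_\pm$ is deviatoric, concentrated on $\{\pm\dd\ge0\}$, and of the form $a^\pm\odot\nu\,\cH^2$ on $\{\dd=0\}$. For $\delta_h=0$ this uses a measurable choice of minimizers in \eqref{eq:RGamma}.

Fix $\theta_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $f(t):=(\frac12t^2\theta_0(t))''$, so that $f(0)=1$.

\begin{lemma}\label{lem:onesided}
Let $z^h\in\cA_h(w)$ be bounded and $\psi\in C_c^\infty(\tO\times U)$. For $0<r\le\min\{1,\gamma_h\}$,
\[
\Big|\int_{\tO}[\psi f(\dd/r)\,\nu\otimes\nu]_h\times dp^h_\pm\Big|\le C_\psi\Big(\sqrt r+\frac r{\gamma_h}\Big).
\]
\end{lemma}

\begin{proof}
Let $F(t):=\frac12t^2\theta_0(t/r)\one_{\{\pm t>0\}}$ and $\phi:=\eps^2[\psi F(\dd)]_h$. Since $|F|\le Cr^2$ and $|F'|\le Cr$, formula \eqref{eq:chain} gives
\[
\nabla_h^2\phi=[\psi F''(\dd)\,\nu\otimes\nu]_h+O(r+r/\gamma_h).
\]
Apply \eqref{eq:SV} with $F$ replaced by its mollifications. Their second derivatives converge boundedly to $f(t/r)\one_{\{\pm t>0\}}$ for $t\ne0$. The set $\{\dd=0\}$ does not contribute to the leading term, because $(\nu\otimes\nu)\times p^h_\pm$ vanishes there. The contribution of $e^h$ to the leading term is $O(\sqrt r)$, since it is an integral over a set of volume $O(r)$.
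\end{proof}

\begin{lemma}\label{lem:stress3d}
Let $z^h\in\cA_h(w)$ be stable and $\sigma^h:=\C e^h$. Then
\begin{gather}
\int_\Omega\sigma^h:\nabla_hv\,dx=0\qquad\text{for all }v\in H^1(\Omega;\R^3)\text{ vanishing on }\partial\omega\times I,\label{eq:equil}\\
\sigma^h:\xi\le\bR(\xi)+\delta_h\big(\Hkin p^h:\xi+\Hiso\alpha^h\bR(\xi)\big)\qquad\text{a.e.\ in $\Omega$, for all }\xi\in\Mdev.\label{eq:yield}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:abstract}(i) with the states $\pm(u,\E_hu,0,0)$, where $u=(v_1,v_2,hv_3)$, and with $(0,-\xi,\xi,\bR(\xi))\one_B$ for Borel sets $B\subset\Omega$.
\end{proof}

\section{The simultaneous limit when the thickness is small compared with the period}\label{sec:zero}

In this section $\gamma=0$ and the limit \eqref{eq:lambda} exists. We study the interfacial strip in Section~\ref{ss:strip} and define the limit models in Section~\ref{ss:models}. Sections~\ref{ss:compact}--\ref{ss:stab} establish compactness, lower semicontinuity and stability of the limit. Convergence of the evolutions is proved in Section~\ref{ss:main}, and sharpness in Section~\ref{ss:sharp}.

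\subsection{The interfacial strip}\label{ss:strip}

Fix $y\in\Gs$. Let $\Xi:=\R\times I$, with variables $(s,x_3)$. On $\Xi$ every material quantity $F$ is understood to equal $F_\pm$ for $\pm s>0$. For $V:\Xi\to\R^3$ and $c=(\bar c,\hat c)\in\R^2\times\R$ put
\[
\nabla_\nu:=\nu\,\partial_s+\ee_3\partial_3,\qquad \E_\nu V:=\sym\nabla_\nu V,\qquad J_\nu c:=\bar c\odot\nu+x_3\hat c\,\nu\otimes\nu .
\]
A measure $q\in\Mb(\Xi;\Msym)$ is \emph{compatible} if $q=\E_\nu V$ for some $V\in L^1_{\rm loc}(\Xi;\R^3)$.

\begin{lemma}\label{lem:compatible}
A measure $q\in\Mb(\Xi;\Msym)$ is compatible if and only if $\int\nabla_\nu^2\phi\times dq=0$ for all $\phi\in C_c^\infty(\Xi)$. In that case $\int_\R q^{1,2}\,ds=J_\nu c(q)$ on $I$ for a unique $c(q)\in\R^3$.
\end{lemma}

\begin{proof}
Necessity follows as in \eqref{eq:SV}. Conversely, in the basis $(\nu,\tau,\ee_3)$ the entries $33$, $23$ and $22$ of the identity read
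\[
\partial_s^2q_{\tau\tau}=0,\qquad\partial_s(\partial_3q_{\nu\tau}-\partial_sq_{\tau3})=0,\qquad\partial_3^2q_{\nu\nu}+\partial_s^2q_{33}=2\partial_s\partial_3q_{\nu3}.
\]
A combination of derivatives of finite measures that does not depend on $s$ is zero, as one sees by translating a test function to infinity. Hence $q_{\tau\tau}=0$, and $(q_{\nu\tau},q_{\tau3})$ is a gradient, which provides $V\cdot\tau$. The third equation is the planar Saint-Venant condition, which provides the other two components of $V$. Integration in $s$ shows that $\int q_{\nu\tau}\,ds$ is constant and $\int q_{\nu\nu}\,ds$ is affine in $x_3$.
\end{proof}

Let $\cC_\nu$ be the space of compatible $q\in(L^1\cap L^2)(\Xi;\Mdev)$. With $\br_\pm(y,c):=\int_I\bR^\red_\pm(J_\nu c)\,dx_3$, we define
\begin{align}
\bR^\infty(y,c)&:=\min\{\br_-(y,c^-)+\br_+(y,c^+):\ c^-+c^+=c\},\label{eq:Rinf}\\
\bR^0(y,c)&:=\inf\Big\{\int_\Xi\bR(q)\,ds\,dx_3:\ q\in\cC_\nu,\ c(q)=c\Big\}.\label{eq:Rzero}
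\end{align}
The potential $\bR^\infty$ is the one introduced in \cite[Section 4.4]{BVZ}.

\begin{lemma}\label{lem:potentials}
The functions $\bR^0$ and $\bR^\infty$ are continuous on $\Gs\times\R^3$, sublinear in $c$, and satisfy $C^{-1}|c|\le\bR^0\le\bR^\infty\le C|c|$. They coincide at $y$ if $K_-\subset K_+$ or $K_+\subset K_-$.
\end{lemma}

\begin{proof}
Sublinearity and the two outer bounds are clear. For the middle inequality it suffices to show $\bR^0\le\br_\pm$. Choose a bounded measurable $\xi:I\to\Mdev$ with $\xi^{1,2}=J_\nu c$ and $\bR_\pm(\xi)=\bR_\pm^\red(J_\nu c)$. Take $\rho$ supported in $\{\pm s>0\}$, and define
\[
(V_1,V_2):=g_r'(s)(\bar c+x_3\hat c\,\nu)+2\rho_r(s)\int_0^{x_3}(\xi_{13},\xi_{23}),\qquad V_3:=-\hat c\,g_r(s)-\int_0^{x_3}\partial_sV\cdot\nu .
\]
Then $q:=\E_\nu V\in\cC_\nu$, $c(q)=c$, and $q=\rho_r\xi+O(|\rho_r'|+|\rho_r''|)$. So $\int\bR(q)\to\br_\pm(y,c)$ as $r\to\infty$.

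For $y'$ near $y$, the rotation about $\ee_3$ that takes $\nu(y)$ to $\nu(y')$ maps $\cC_{\nu(y)}$ onto $\cC_{\nu(y')}$. It rotates $\bar c$, and changes the integrals in \eqref{eq:Rinf} and \eqref{eq:Rzero} by a factor $1+O(|\nu(y)-\nu(y')|)$. This gives continuity. Finally, if $K_-\subset K_+$, Jensen's inequality yields $\int\bR(q)\ge\int\bR_-(q)\ge\br_-(y,c(q))\ge\bR^\infty(y,c(q))$. The other case is symmetric.
\end{proof}

The infimum \eqref{eq:Rzero} does not decrease if measures are admitted, provided they have the right structure on $\{s=0\}$.

\begin{lemma}\label{lem:relax}
Let $Q^\pm\in\Mb(\Xi;\Mdev)$ be concentrated on $\{\pm s\ge0\}$. Assume that $Q:=Q^-+Q^+$ is compatible and that $(\nu\otimes\nu)\times Q^\pm=0$ on $\{s=0\}$. Then
\[
\bR^0(y,c(Q))\le\bR_-(Q^-)(\Xi)+\bR_+(Q^+)(\Xi).
\]
\end{lemma}

\begin{proof}
Let $Q=\E_\nu V$. Convolve $V$ and $Q^\pm$ in $x_3$ with an even mollifier $\rho_\eta$, compose with the dilation $(s,x_3)\mapsto\theta(s,x_3)$, where $\theta=1-3\eta$, and multiply the measures by $\theta$. This preserves the hypotheses, replaces $c(Q)=(\bar c,\hat c)$ by $(\bar c,\theta\hat c)$, and increases the right-hand side at most by the factor $1/\theta$. We may therefore assume that $Q^\pm$ depend smoothly on $x_3\in\overline I$ with values in $\Mb(\R)$. Since $\partial_sV$ is a linear expression in $Q$ and $\partial_3V$, the field $V$ then depends smoothly on $x_3\in\overline I$ with values in $BV_{\rm loc}(\R)$.

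The atoms of $Q^\pm$ at $s=0$ are $a^\pm(x_3)\odot\nu$ with smooth $a^\pm$, and
\[
V^0:=V(0^-,\cdot)+a^-=V(0^+,\cdot)-a^+ .
\]
Put $\Psi:=\theta_0(s)\big(\int_0^{x_3}V^0\cdot\nu-sV^0_3\big)$ and $W:=\partial_3\Psi\,\nu-\partial_s\Psi\,\ee_3+\theta_0(s)(V^0\cdot\tau)\tau$. Then $W\in C_c^\infty(\overline\Xi;\R^3)$, $\tr\E_\nu W=0$ and $W(0,\cdot)=V^0$. It follows that
\[
\E_\nu\big((V-W)\one_{\{\pm s>0\}}\big)=Q^\pm-\one_{\{\pm s>0\}}\E_\nu W .
\]
Let $\rho^\pm$ be mollifiers in $s$ supported in $\{\pm s>0\}$, and set
\[
q_r:=\E_\nu W+\sum_\pm\rho_r^\pm*\big(Q^\pm-\one_{\{\pm s>0\}}\E_\nu W\big).
\]
Then $q_r\in\cC_\nu$, $c(q_r)=c(Q)$, and $q_r-\sum_\pm\rho_r^\pm*Q^\pm\to0$ in $L^1$ as $r\to0$. Since $\rho^\pm_r*Q^\pm$ is supported in $\{\pm s\ge0\}$, Jensen's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:stripstress}
Let $\varsigma\in L^2_{\rm loc}(\overline\Xi;\Msym)$ satisfy $\varsigma_\dev\in L^\infty+L^2$ and $\int_\Xi\varsigma:\E_\nu V=0$ for all $V\in C_c^\infty(\overline\Xi;\R^3)$. Then there is $\bn\in\R^3$ such that $\int_I\varsigma(s,\cdot):J_\nu c\,dx_3=\bn\cdot c$ for a.e.\ $s$ and all $c$. Moreover,
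\[
\int_\Xi\varsigma:q=\bn\cdot c(q)\qquad\text{for all }q\in\cC_\nu .
\]
\end{lemma}

\begin{proof}
Extend $\varsigma$ as a constant in the direction $\tau$. Lemma~\ref{lem:pressure} shows that its $L^2$ norms on the squares $(k,k+1)\times I$ are uniformly bounded. Test fields depending only on $s$ show that $\int_I\varsigma\nu\,dx_3$ is constant. Test fields $\varphi(s)x_3\nu$ show that $\partial_s\int_Ix_3\varsigma_{\nu\nu}\,dx_3=\int_I\varsigma_{\nu3}\,dx_3$. The right-hand side is constant, and the uniform bound forces it to vanish. This proves the first claim.

Let $q=\E_\nu V\in\cC_\nu$. By Korn's inequality, $V$ is in $H^1$ on bounded parts of $\Xi$. On $\{k<\pm s<k+1\}$ it is $H^1$-close to an element $W_k^\pm$ of the kernel of $\E_\nu$, with an error that tends to $0$ as $k\to\infty$. Interpolating on these two squares, we obtain $V_k$ equal to $V$ for $|s|<k$ and to $W_k^\pm$ for $\pm s>k+1$, with $\|\E_\nu V_k\|_{L^2(\{|s|>k\})}\to0$. Thus $c_k:=c(\E_\nu V_k)\to c(q)$ and $\int\varsigma:\E_\nu V_k\to\int\varsigma:q$.

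Write $W_k^+-W_k^-=\bar c+b\,\ee_3+\hat c(x_3\nu-s\ee_3)$. With $\rho$ even in \eqref{eq:g}, let
\[
W:=g_1'(s)(\bar c+b\,\ee_3+x_3\hat c\,\nu)-\hat c\,g_1(s)\ee_3,\qquad\text{so that }\E_\nu W=\rho(s)(J_\nu c+b\,\nu\odot\ee_3).
\]
The field $V_k-W_k^--W$ has bounded support. Hence $c=c_k$ and $\int\varsigma:\E_\nu V_k=\int\varsigma:\E_\nu W=\bn\cdot c_k$.
\end{proof}

\subsection{The limit models}\label{ss:models}

The kinematics is that of \cite{BDV2,BVZ}. Let $\cA^{\rm hom}(w)$ be the set of all
\[
(u,E,P)\in BD_{KL}(\tO)\times L^2(\tO\times\Y;\Mtwo)\times\Mb(\tO\times\Y;\Mtwo)
\]
that equal $(w,\E w,0)$ for $x'\notin\overline\omega$ and satisfy
\begin{equation}\label{eq:kin}
\E u\otimes\cL^2_y+\E_y\mu-x_3\nabla_y^2\kappa=E+P
\end{equation}
for some finite measures $\mu,\kappa$ on $\tom\times\Y$ with zero mean in $y$. These measures vanish for $x'\notin\overline\omega$.

Integrating $\mu$ and $\kappa$ against a test function of $x'$ gives elements of $BD(\Y)$ and $BH(\Y)$. By Section~\ref{ss:measures}, $P$ therefore vanishes on $\tO\times S$, and
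\[
P=J_\nu\bc\otimes\cL^1_{x_3}\quad\text{on }\tO\times\Gs,\qquad\text{for a unique }\bc\in\Mb(\tom\times\Gs;\R^3).
\]
We set
\[
\cQ^{\rm el}(E):=\frac12\int_{\Omega\times\Y}\C^\red E:E,\qquad \cR^{\rm bulk}(P):=\sum_i\bR_i^\red(P)(\tO\times\Y_i).
\]
Let $m:=\cL^3_x\otimes\cH^1_y\otimes\cL^1_s$ on $\Omega\times\Gs\times\R$, a set which we identify with $\omega\times\Gs\times\Xi$.

\begin{definition}\label{def:models}
For $\lambda\in\{0,\infty\}$, let $\cA^\lambda(w):=\cA^{\rm hom}(w)$ and
\[
\cQ^\lambda(z):=\cQ^{\rm el}(E),\qquad\cR^\lambda(z):=\cR^{\rm bulk}(P)+\bR^\lambda(\bc)(\tom\times\Gs).
\]
For $0<\lambda<\infty$, let $\cA^\lambda(w)$ consist of all $z=(u,E,P,q,\beta)$ such that $(u,E,P)\in\cA^{\rm hom}(w)$, $q\in(L^1\cap L^2)(m;\Mdev)$, $\beta\in L^2(m)$, $\bR(q)\le\beta$, and $q(x',y,\cdot)\in\cC_{\nu(y)}$ for a.e.\ $(x',y)$. In this case let
\begin{align*}
\cQ^\lambda(z)&:=\cQ^{\rm el}(E)+\frac\lambda2\int\big(\Hkin q:q+\Hiso\beta^2\big)\,dm,\\
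\cR^\lambda(z)&:=\cR^{\rm bulk}(P)+\bR^\infty\big(\bc-c(q)\,\cL^2_{x'}\otimes\cH^1_y\big)(\tom\times\Gs)+\int\bR(q)\,dm,
\end{align*}
with $\cR^\lambda:=+\infty$ on differences of states that violate $\bR(q)\le\beta$.
\end{definition}

The quasistatic evolutions of $(\cA^\infty,\cQ^\infty,\cR^\infty)$ are exactly the two-scale quasistatic evolutions of \cite[Section 4.6]{BVZ}.

\subsection{Two-scale limits and layer limits}\label{ss:compact}

To resolve the band around the interface we use a variant of two-scale convergence for boundary layers, cf.\ \cite{AC}. For $x'/\eps\in U$ let
\[
\Phi_h(x):=\big(x,\ x'/\eps,\ \dd(x'/\eps)/\gamma_h\big),
\]
and extend our notation by $[\phi]_h:=\phi\circ\Phi_h$ for $\phi=\phi(x,y,s)$. Suppose that $\phi$ is bounded, continuous on $\{s\ne0\}$, and compactly supported in $\overline\Omega\times U\times\R$. Freezing $x'$ in each periodicity cell and applying the coarea formula to $\dd$, we get
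\begin{equation}\label{eq:coarea}
\frac1{\gamma_h}\int_\Omega[\phi]_h\,dx\to\int\phi\,dm .
\end{equation}
We call such a $\phi$ a \emph{layer test function} if it vanishes near $\partial\omega$. We say that $F^h\weak F$ \emph{in the layer} if $\gamma_h^{-1}\int F^h[\phi]_h\,dx\to\int F\phi\,dm$ for every layer test function.

Suppose that $\gamma_h^{-1}\int|F^h|^2|[\phi]_h|$ is bounded for every layer test function. The Cauchy--Schwarz inequality and \eqref{eq:coarea} give
\begin{equation}\label{eq:CS}
\limsup_h\frac1{\gamma_h}\int_\Omega|F^h|\,|[\phi]_h|\,dx\le C\|\phi\|_{L^2(m)}
\end{equation}
for $\phi$ supported in a fixed compact set. A diagonal argument and the Riesz theorem then yield a subsequence converging in the layer to some $F\in L^2_{\rm loc}$. Moreover, if $A\ge0$ is a symmetric tensor that is constant in each phase, the inequality $AF\cdot F\ge2AF\cdot\phi-A\phi\cdot\phi$ gives
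\begin{equation}\label{eq:layerlsc}
\int AF\cdot F\,dm\le\liminf_h\frac1{\gamma_h}\int_\Omega AF^h\cdot F^h\,dx .
\end{equation}

\begin{definition}
For a bounded sequence $z^h\in\cA_h(w)$ we write $z^h\weak z$ if $u^h\to u$ weakly* in $BD(\tO)$, and $(e^h)^{1,2}$ and $(p^h)^{1,2}$ two-scale converge to $E$ and $P$. If $0<\lambda<\infty$, we require in addition that $\gamma_h(p^h,\alpha^h)\weak(q,\beta)$ in the layer.
\end{definition}

The structure \eqref{eq:kin} of the limit is due to \cite{BDV2}. We include a short proof based on \eqref{eq:SV}.

\begin{proposition}\label{prop:compact}
Every bounded sequence $z^h\in\cA_h(w)$ has a convergent subsequence, and every limit satisfies $(u,E,P)\in\cA^{\rm hom}(w)$.
\end{proposition}

\begin{proof}
If $0<\lambda<\infty$, then $\gamma_h^{-1}\|\gamma_h(p^h,\alpha^h)\|_{L^2}^2\le C\gamma_h/\delta_h\le C$. So all the required limits exist along a subsequence. Since $(\E u^h)\ee_3\to0$, we have $u\in BD_{KL}(\tO)$, and $\E u$ is the mean of $G:=E+P$ in $y$.

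Let $\psi\in C_c^\infty(\tO\times\Y)$. In \eqref{eq:SV} take $\phi=h^2[\psi]_h$; then $\phi=\eps h[\psi]_h$, keeping the entries $13$ and $23$; then $\phi=\eps^2[\psi]_h$, keeping the entry $33$. By \eqref{eq:chain} and \eqref{eq:cross}, the limit identities are
\[
\partial_3^2G=0,\qquad\partial_3\curl_yG=0,\qquad\curl_y\curl_yG=0 .
\]
Thus $G=\E u\otimes\cL^2_y+(\bar G+x_3\hat G)\otimes\cL^1_{x_3}$, where $\bar G$ and $\hat G$ have zero mean in $y$, $\curl_y\curl_y\bar G=0$ and $\curl_y\hat G=0$. Comparing Fourier coefficients in $y$, we see that \eqref{eq:kin} holds with
\[
\mu:=\Delta_y^{-1}(2\Div_y\bar G-\nabla_y\tr\bar G),\qquad\kappa:=-\Delta_y^{-1}\tr\hat G .
\]
These are finite measures, because the Green function of $\Y$ belongs to $W^{1,1}$.
\end{proof}

\subsection{Lower semicontinuity of the dissipation functional}

\begin{theorem}\label{thm:lsc}
If $z^h\in\cA_h(w)$ and $z^h\weak z$, then $z\in\cA^\lambda(w)$ and
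\[
\cQ^\lambda(z)\le\liminf_h\cQ_h(z^h),\qquad\cR^\lambda(z)\le\liminf_h\cR_h(z^h).
\]
The first inequality holds separately for the elastic and the hardening parts.
\end{theorem}

\begin{proof}
For the elastic part, use $\C e:e\ge\C^\red e^{1,2}:e^{1,2}$ and convexity. For the hardening part, use \eqref{eq:layerlsc}.

Pass to a subsequence along which $\cR_h(z^h)$ tends to its lower limit and $D^h$ two-scale converges to a measure $D$. By Reshetnyak's theorem, $D\ge\bR_i^\red(P)$ on $\tO\times\Y_i$. It remains to estimate $D(\tO\times\Gs)$.

Let $\overline\R:=[-\infty,\infty]$. We may assume that the push-forwards of $p^h_\pm$ under $\Phi_h$ converge weakly* to measures $Z^\pm$ on $\tO\times U\times\overline\R$. These are concentrated on $\{\pm s\ge0\}$. Since $\overline\R$ is compact, the marginal of $(Z^-+Z^+)^{1,2}$ on $\tO\times U$ is $P$. By \eqref{eq:split} and Reshetnyak's theorem, $D$ dominates the marginal of $\bR_-(Z^-)+\bR_+(Z^+)$.

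Restrict $Z^\pm$ to $\{y\in\Gs\}$, and disintegrate both with respect to one positive measure $\zeta$ on $\tom\times\Gs$. The fibre of $Z^\pm$ over $(x',y)$ consists of a measure $Q^\pm$ on $\Xi$ and a measure $\pi^\pm$ on $\{\pm\infty\}\times I$. Put $Q:=Q^-+Q^+$. In Steps 1--3, $\psi\in C_c^\infty(\tom\times U)$ and $\vartheta\in C_c^\infty(I)$ are arbitrary. Countably many test functions of $(s,x_3)$ suffice, so the conclusions hold for $\zeta$-a.e.\ $(x',y)$.

\step1{Distances comparable to the thickness}
Let $\varphi\in C_c^\infty(\Xi)$ and $\phi:=h^2[\psi\varphi]_h$. Then $\nabla_h^2\phi=[\psi\nabla_\nu^2\varphi]_h+O(\gamma_h)$. The contribution of $e^h$ to \eqref{eq:SV} is $O(\sqrt{\gamma_h})$, so in the limit
\[
\int\psi\,\nabla_\nu^2\varphi\times d(Z^-+Z^+)=0 .
\]
By Lemma~\ref{lem:compatible}, $Q$ is compatible.

\step2{Distances much smaller than the thickness}
Apply Lemma~\ref{lem:onesided} to $\psi\vartheta$ with $r=\eta\gamma_h$, where $0<\eta<1$, and let $h\to0$. This gives
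\[
\Big|\int\psi\vartheta f(s/\eta)\,(\nu\otimes\nu)\times dZ^\pm\Big|\le C\eta .
\]
Letting $\eta\to0$, we find $(\nu\otimes\nu)\times Q^\pm=0$ on $\{s=0\}$.

\step3{Distances much larger than the thickness}
We claim that $(\pi^\pm)^{1,2}=J_\nu c^\pm\,\cL^1_{x_3}$ for some $c^\pm\in\R^3$. By symmetry it suffices to consider $\pi^+$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L\ge1$ and $\gamma_h\le r\le1$ define $F$ by
\[
F''(t)=\theta\Big(\frac t{L\gamma_h}\Big)f\Big(\frac tr\Big),\qquad F(0)=F'(0)=0 .
\]
With $\eta:=r+1/L+\gamma_h/r$ we have $|F|+|F'|+\gamma_h|F'''|+\gamma_h^2|F''''|\le C\eta$ on $[-1,1]$. Consider
\[
\phi_0:=\eps^2[\psi\vartheta F(\dd)]_h,\qquad\phi_1:=\eps h[\psi\vartheta F'(\dd)]_h,\qquad\phi_2:=h^2[\psi\vartheta F''(\dd)]_h .
\]
By \eqref{eq:chain}, up to uniform errors $O(\eta)$,
\begin{align*}
(\nabla_h^2\phi_0)^{1,2}&=[\psi\vartheta F''(\dd)\,\nu\otimes\nu]_h,\\
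\nabla_h^2\phi_1&=[2\psi\vartheta'F''(\dd)\,\nu\odot\ee_3]_h\quad\text{except for the entry }33,\\
\nabla_h^2\phi_2&=[\psi\vartheta''F''(\dd)\,\ee_3\otimes\ee_3]_h .
\end{align*}
Use the entry $33$ of \eqref{eq:SV} for $\phi_0$, the entries $13$ and $23$ for $\phi_1$, and the planar block for $\phi_2$. The elastic strain contributes $O(\sqrt r)$ to the leading terms. We have $F''(\dd)=\theta(s/L)f(\dd/r)$ at $s=\dd/\gamma_h$, and this function is continuous on $U\times\overline\R$. Let $h\to0$, then $L\to\infty$, then $r\to0$. By dominated convergence, the following integrals over $\{y\in\Gs,\ s=+\infty\}$ vanish:
\[
\int\psi\vartheta\,dZ^+_{\tau\tau},\qquad\int\psi\vartheta'\,\big(\tau\,dZ^+_{\nu\tau}-\nu\,dZ^+_{\tau\tau}\big),\qquad\int\psi\vartheta''\,d(Z^+)^{1,2}.
\]
So $\pi^+_{\tau\tau}=0$, $\pi^+_{\nu\tau}$ is constant and $\pi^+_{\nu\nu}$ is affine in $x_3$, which is the claim.

\step4{Conclusion}
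We have shown that $\bc=(c^-+c^++c(Q))\,\zeta$ and
\begin{equation}\label{eq:lower}
D(\tO\times\Gs)\ge\int\Big(\bR^\infty(y,c^-+c^+)+\bR_-(Q^-)(\Xi)+\bR_+(Q^+)(\Xi)\Big)\,d\zeta .
\end{equation}
If $\lambda=0$, Lemmas~\ref{lem:potentials} and \ref{lem:relax} show that the right-hand side is at least $\bR^0(\bc)(\tom\times\Gs)$.

If $\lambda>0$, then by \eqref{eq:coarea}, for every $\phi\in C_c(\tO\times U\times\R)$,
\[
\int_\Omega|p^h|\,|[\phi]_h|\,dx\le C\sqrt{\gamma_h/\delta_h}\,\big(\|\phi\|_{L^2(m)}+o(1)\big).
\]
For $\lambda=\infty$ this gives $Q^\pm=0$, and \eqref{eq:lower} is the desired bound.

For $0<\lambda<\infty$ it shows that $Z^\pm\ll m$ on $\{s\in\R\}$, so $Z^\pm=\one_{\{\pm s>0\}}q\,m$ there. Hence $q\in L^1(m)$, and $q(x',y,\cdot)$ is compatible by Step 1. The linear inequalities $\xi:p^h\le\alpha^h$, valid in the $i$-th phase for $\xi\in K_i$, pass to the layer limit and give $\bR(q)\le\beta$. Thus $z\in\cA^\lambda(w)$. Finally, $c(Q)\zeta=c(q)\,\cL^2\otimes\cH^1$, and the right-hand side of \eqref{eq:lower} equals $\cR^\lambda(z)-\cR^{\rm bulk}(P)$.
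\end{proof}

\subsection{Limit stresses and lower bound for the dissipation functional}\label{ss:stab}

\subsubsection{Stress-plastic strain duality on the cell}

Let $\cK$ be the space of all $\Sigma\in L^\infty(I\times\Y;\Mtwo)$ such that $\int\Sigma:(\E_y\mu-x_3\nabla_y^2\kappa)=0$ for all $\mu\in C^1(\Y;\R^2)$ and $\kappa\in C^2(\Y)$. For $c\in C_c^\infty(U;\R^3)$ and $g_r$ as in \eqref{eq:g},
\begin{equation}\label{eq:hinge}
\E_y\big(g_r'(\dd)\bar c\big)+x_3\nabla_y^2\big(g_r(\dd)\hat c\big)=\rho_r(\dd)J_\nu c+B_rc,
\end{equation}
where
\[
B_rc:=g_r'(\dd)\big(\E_y\bar c+2x_3\nabla\hat c\odot\nu+x_3\hat c\,\nabla^2\dd\big)+x_3g_r(\dd)\nabla^2\hat c .
\]
As $r\to0$, $B_rc$ converges in $L^2$ to a bounded field $B_0c$ that does not depend on $\rho$. For $\Sigma\in\cK$ we define the \emph{trace} $\bn_\Sigma\in L^\infty(\Gs;\R^3)$ by
\begin{equation}\label{eq:trace}
\int_{\Gs}\bn_\Sigma\cdot c\,d\cH^1=-\int_{I\times\Y}\Sigma:B_0c=\lim_{r\to0}\int_{I\times\Y}\rho_r(\dd)\,\Sigma:J_\nu c .
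\end{equation}
The second equality follows from \eqref{eq:hinge}. It shows that the functional is bounded by $C\|\Sigma\|_\infty\|c\|_{L^1(\Gs)}$, so $\bn_\Sigma$ exists and $\|\bn_\Sigma\|_\infty\le C\|\Sigma\|_\infty$. The first equality shows that the trace is sequentially weakly* continuous.

The next lemma refines the cell inequality of \cite[Section 4.5]{BVZ} by keeping the interfacial work explicit.

\begin{lemma}\label{lem:cell}
Let $\Sigma\in\cK$ satisfy
\begin{equation}\label{eq:redyield}
\Sigma:\xi\le\bR^\red(\xi)\qquad\text{a.e., for all }\xi\in\Mtwo .
\end{equation}
Then $\bn_\Sigma(y)\cdot c\le\bR^\infty(y,c)$ for a.e.\ $y\in\Gs$ and all $c\in\R^3$.

Suppose further that $\E_y\mu-x_3\nabla_y^2\kappa=F+P$ on $I\times\Y$, where $\mu\in BD(\Y)$, $\kappa\in BH(\Y)$ and $F\in L^2$. Write $P=J_\nu c\,\cH^2$ on $I\times\Gs$, with $c\in L^1(\Gs;\R^3)$. Then
\[
-\int_{I\times\Y}\Sigma:F\le\sum_i\bR_i^\red(P)(I\times\Y_i)+\int_{\Gs}\bn_\Sigma\cdot c\,d\cH^1 .
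\]
\end{lemma}

\begin{proof}
Take $\rho$ supported in $\{\pm t>0\}$ in \eqref{eq:trace}. Then $\int\bn_\Sigma\cdot c\le\int\br_\pm(y,c)$ for all test fields $c$. Hence $\bn_\Sigma\cdot c\le\br_\pm(y,c)$ a.e., which gives the first claim.

Let $\Sigma_\eta\in\cK$ be the mollification of $\Sigma$ in $y$, taken for a Borel representative that satisfies \eqref{eq:redyield} everywhere in the phases. The moments of $\Sigma_\eta$ in $x_3$ are smooth, so $-\int\Sigma_\eta:F=\int\Sigma_\eta:dP$. The set $I\times S$ does not contribute. At each point of $I\times\Y_i$, the field $\Sigma_\eta$ satisfies \eqref{eq:redyield} for small $\eta$. By Fatou's lemma, the upper limit of the integral over $I\times\Y_i$ is at most $\bR_i^\red(P)(I\times\Y_i)$. By \eqref{eq:trace}, the integral over $I\times\Gs$ equals $\int\bn_{\Sigma_\eta}\cdot c$, and this tends to $\int\bn_\Sigma\cdot c$.
\end{proof}

\subsubsection{Two-scale statics and the stress in the layer}

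For $z\in\cA^\lambda(w)$ and $\Sigma:=\C^\red E$, consider the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For a.e.\ $x'\in\omega$, the field $\Sigma(x',\cdot)$ belongs to $\cK$ and satisfies \eqref{eq:redyield}. Moreover, $\int_{\Omega\times\Y}\Sigma:\E v=0$ for every Kirchhoff--Love displacement $v$ with components in $C_c^\infty(\omega)$.
\item\label{S2} If $\lambda<\infty$, then for a.e.\ $(x',y)\in\omega\times\Gs$ and all $\tilde q\in\cC_{\nu(y)}$,
\[
\bn_\Sigma\cdot c(\tilde q)\le\int_\Xi\bR(\tilde q)+\lambda\int_\Xi\big(\Hkin q:\tilde q+\Hiso\beta\,\bR(\tilde q)\big),
\]
where the last term is absent for $\lambda=0$.
\end{enumerate}

\begin{proposition}\label{prop:stress}
Let $z^h\in\cA_h(w)$ be stable and $z^h\weak z$. Then $e^h$ two-scale converges to $\M_yE$ in $\Omega$, and $z$ satisfies \ref{S1} and \ref{S2}.
\end{proposition}

\begin{proof}
\step1{The phases}
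Let $\Sigma$ be a two-scale limit point of $\sigma^h$. Testing \eqref{eq:equil} with $h[\int_0^{x_3}\psi]_h$, where $\psi\in C_c^\infty(\Omega\times\Y;\R^3)$, gives $\Sigma\ee_3=0$. Hence $\C^{-1}\Sigma=\M_yE$ and $\Sigma=\C^\red E$. Since $\|\delta_h(p^h,\alpha^h)\|_{L^2}\le C\sqrt{\delta_h}$, inequality \eqref{eq:yield} gives $\Sigma:\xi\le\bR(\xi)$ for all $\xi\in\Mdev$, and so \eqref{eq:redyield}.

By \eqref{eq:equil}, $\int\sigma^h:\E v=0$ for Kirchhoff--Love displacements $v\in H^1$ that vanish near $\partial\omega$. Taking $v$ fixed, and then $v$ with components $\psi(x')(\eps[\mu]_h,\eps^2[\kappa]_h)$, gives the rest of \ref{S1}.

\step2{The stress in the layer}
Let $\lambda<\infty$ and let $\phi$ be a layer test function. For small $h$, the support of $[\phi]_h$ is covered by boxes $B'\times I$, where the $B'\subset\omega$ are squares of the grid $h\mathbb Z^2$ of total area $O(\gamma_h)$. After rescaling $x'$ by $h$, Lemma~\ref{lem:pressure} applies to each box with the same constant. With \eqref{eq:yield} we obtain
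\[
\int_\Omega|\sigma^h|^2|[\phi]_h|\,dx\le C\big(\gamma_h+\|\delta_h(p^h,\alpha^h)\|_{L^2}^2\big)\le C(\gamma_h+\delta_h)\le C\gamma_h .
\]
So $\sigma^h\weak\varsigma$ in the layer along a subsequence. Also $\delta_h(p^h,\alpha^h)\weak\lambda(q,\beta)$ in the layer. For $\lambda=0$ this limit is zero, because $\gamma_h^{-1}\|\delta_h(p^h,\alpha^h)\|^2_{L^2}\le C\delta_h/\gamma_h\to0$. Thus \eqref{eq:yield} yields
\begin{equation}\label{eq:layeryield}
\varsigma:\xi\le\bR(\xi)+\lambda\big(\Hkin q:\xi+\Hiso\beta\,\bR(\xi)\big)\qquad m\text{-a.e., for all }\xi\in\Mdev .
\end{equation}

Let $\psi\in C_c^\infty(\omega\times U)$ and $V\in C_c^\infty(\overline\Xi;\R^3)$. Then $h\nabla_h[\psi V]_h=[\psi\nabla_\nu V]_h+O(\gamma_h)$, and the error is supported in a set of volume $O(\gamma_h)$. Test \eqref{eq:equil} with $\gamma_h^{-1}h[\psi V]_h$ to get $\int\psi\,\varsigma:\E_\nu V\,dm=0$. Therefore Lemma~\ref{lem:stripstress} applies to $\varsigma(x',y,\cdot)$ for a.e.\ $(x',y)$, and provides a vector $\bn(x',y)$.

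\step3{Matching}
Let $\psi\in C_c^\infty(\omega)$ and $c\in C_c^\infty(U;\R^3)$. Consider the Kirchhoff--Love displacement with components
\[
\psi\,\big(\eps[g_{\gamma_h}'(\dd)\bar c]_h,\ -\eps^2[g_{\gamma_h}(\dd)\hat c]_h\big).
\]
By \eqref{eq:hinge}, its strain is $\psi[\rho_{\gamma_h}(\dd)J_\nu c+B_{\gamma_h}c]_h+O(\eps)$. This strain is orthogonal to $\sigma^h$. In the limit,
\[
\int\psi\,\rho(s)\,\varsigma:J_\nu c\,dm+\int_{\Omega\times\Y}\psi\,\Sigma:B_0c=0 .
\]
By \eqref{eq:trace}, this means $\bn=\bn_\Sigma$. So $\bn_\Sigma\cdot c(\tilde q)=\int_\Xi\varsigma:\tilde q$, and \ref{S2} follows from \eqref{eq:layeryield}.
\end{proof}

\subsubsection{The principle of maximum plastic work}

We regularize the competitors by the usual procedure of localization, translation and convolution; compare \cite{FG26}.

\begin{lemma}\label{lem:reg}
For every $v\in\cA^\lambda(0)$ there are $v_n\in\cA^\lambda(0)$ with $\|v_n-v\|\to0$ and $\cR^\lambda(v_n)\le\cR^\lambda(v)$, whose components and correctors are smooth in $x'$ with compact support in $\omega$. Their displacements and plastic strains converge weakly* to those of $v$.
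\end{lemma}

\begin{proof}
Extend all fields by zero to $x'\in\R^2$. Since $\omega$ is Lipschitz, there are finitely many $0\le\psi_k\in C_c^\infty(\R^2)$ with $\sum_k\psi_k=1$ near $\overline\omega$, and mollifiers $\rho_{k,n}$ with supports shrinking to $0$, such that $(\supp\psi_k\cap\overline\omega)+\supp\rho_{k,n}\subset\omega$. Let $M_nF:=\sum_k\rho_{k,n}*(\psi_kF)$, with convolution in $x'$. Apply $M_n$ to $\bar u,u_3,\mu,\kappa,P$, and to $q,\beta$ if present. Then \eqref{eq:kin} holds with
\[
E_n:=M_nE+\sum_k\rho_{k,n}*F_k,\qquad F_k:=\nabla\psi_k\odot\bar u-x_3\big(2\nabla\psi_k\odot\nabla u_3+u_3\nabla^2\psi_k\big).
\]
In two dimensions $\bar u$, $u_3$ and $\nabla u_3$ lie in $L^2$, and $\sum_kF_k=0$. Hence $E_n\to E$ in $L^2$. The constraints on $(q,\beta)$ define a convex cone independent of $x'$, so they are preserved. The dissipation potentials are sublinear and independent of $x'$, so Jensen's inequality gives $\cR^\lambda(v_n)\le\cR^\lambda(v)$.
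\end{proof}

\begin{theorem}\label{thm:hill}
A state $z\in\cA^\lambda(w)$ that satisfies \ref{S1} and \ref{S2} is stable.
\end{theorem}

\begin{proof}
We must show $-\langle z,v\rangle\le\cR^\lambda(v)$ for $v=(\tilde u,\tilde E,\tilde P,\dots)\in\cA^\lambda(0)$. By Lemma~\ref{lem:reg} we may assume that $v$ is smooth in $x'$ with compact support in $\omega$. Apply Lemma~\ref{lem:cell} for a.e.\ $x'$, with $F=\tilde E-\E\tilde u$, and integrate. Since $\int\Sigma:\E\tilde u=0$,
\[
-\int_{\Omega\times\Y}\Sigma:\tilde E\le\cR^{\rm bulk}(\tilde P)+\int_{\omega\times\Gs}\bn_\Sigma\cdot\tilde c\,dx'\,d\cH^1,
\]
where $\tilde c$ is the density of $\tilde\bc$. For $\lambda=\infty$ we conclude by the first claim of Lemma~\ref{lem:cell}. For $\lambda=0$, condition \ref{S2} says that $\bn_\Sigma\cdot\tilde c\le\bR^0(y,\tilde c)$. For $0<\lambda<\infty$ we combine the two facts. Using $\beta\ge0$ and $\bR(\tilde q)\le\tilde\beta$, we get
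\[
\bn_\Sigma\cdot\tilde c\le\bR^\infty(y,\tilde c-c(\tilde q))+\int_\Xi\bR(\tilde q)+\lambda\int_\Xi\big(\Hkin q:\tilde q+\Hiso\beta\tilde\beta\big),
\]
and integration gives the claim.
\end{proof}

\subsection{Two-scale quasistatic evolution}\label{ss:main}

We can now prove the main result. From here on, $w\in W^{1,1}(0,T;H^1_{KL}(\tO))$.

\begin{theorem}\label{thm:main}
Let $\eps_h\to0$, $0\le\delta_h\to0$, $h/\eps_h\to0$ and $\delta_h\eps_h/h\to\lambda\in[0,\infty]$. Let $z^h$ be quasistatic evolutions of $(\cA_h,\cQ_h,\cR_h)$ for the datum $w$, such that
\begin{equation}\label{eq:initial}
z^h(0)\weak z_0,\qquad\cQ_h(z^h(0))\to\cQ^\lambda(z_0).
\end{equation}
Then there is a quasistatic evolution $z$ of $(\cA^\lambda,\cQ^\lambda,\cR^\lambda)$ with $z(0)=z_0$ such that, along a subsequence, $z^h(t)\weak z(t)$ for every $t\in[0,T]$. The strain $E$, and $(q,\beta)$ if present, are uniquely determined by $w$ and $z_0$. Along the whole sequence, for every $t$,
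\begin{gather*}
e^h(t)\to\M_yE(t)\quad\text{strongly two-scale in }L^2(\Omega\times\Y;\Msym),\\
\cQ_h(z^h(t))\to\cQ^\lambda(z(t)),\qquad\cV_{\cR_h}(z^h;0,t)\to\cV_{\cR^\lambda}(z;0,t).
\end{gather*}
\end{theorem}

\begin{proof}
\step1{Compactness}
By Lemma~\ref{lem:abstract}(ii),
\begin{equation}\label{eq:equicont}
\|z^h(t_2)-z^h(t_1)\|\le C\int_{t_1}^{t_2}\|\E\dot w\|_{L^2}.
\end{equation}
The energy balance then bounds $\cV_{\cR_h}(z^h;0,T)$, and hence the variation of $p^h$ in $\Mb$. So $z^h(t)$ is bounded, uniformly in $t$. Helly's theorem \cite[Lemma 7.2]{DDM} gives a subsequence along which $p^h(t)$ two-scale converges for all $t$. By \eqref{eq:equicont} and a diagonal argument over rational times, we may assume the same for $e^h(t)$, and for the layer limits if $0<\lambda<\infty$. Any limit point $u(t)$ of $u^h(t)$ is determined by $E(t)$, $P(t)$ and $w(t)$, through the mean of \eqref{eq:kin} in $y$. Thus $z^h(t)\weak z(t)$ for all $t$, and $z(t)\in\cA^\lambda(w(t))$ by Theorem~\ref{thm:lsc}.

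\step2{Global stability}
This follows from Proposition~\ref{prop:stress} and Theorem~\ref{thm:hill}.

\step3{Energy balance}
By \eqref{eq:axiom}, Theorem~\ref{thm:lsc} applies to the increments $z^h(t_2)-z^h(t_1)$. With \eqref{eq:equicont}, it shows that $z$ is continuous in $H$. It also gives
\begin{equation}\label{eq:twoliminf}
\cQ^\lambda(z(t))\le\liminf_h\cQ_h(z^h(t)),\qquad\cV_{\cR^\lambda}(z;0,t)\le\liminf_h\cV_{\cR_h}(z^h;0,t).
\end{equation}
By \eqref{eq:initial}, Proposition~\ref{prop:stress} and dominated convergence,
\[
\cQ_h(z^h(t))+\cV_{\cR_h}(z^h;0,t)\to\cQ^\lambda(z_0)+\int_0^t\!\!\int_{\Omega\times\Y}\C^\red E:\E\dot w .
\]
This proves $\le$ in \eqref{eq:balance}, and Lemma~\ref{lem:abstract}(iii) proves $\ge$.

\step4{Strong convergence}
The energy balance forces both lower limits in \eqref{eq:twoliminf} to be limits, with equality. The elastic and hardening energies are separately lower semicontinuous, so each converges. Convergence of the elastic energy makes the two-scale convergence of $\C^{1/2}e^h(t)$, and hence of $e^h(t)$, strong. Uniqueness follows from Lemma~\ref{lem:abstract}(ii). Together with \eqref{eq:balance}, it shows that the three limits do not depend on the subsequence.
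\end{proof}

Assumption \eqref{eq:initial} holds trivially when $w(0)=0$ and $z^h(0)=0$. The last remark of \cite{BVZ} leaves open whether every stable state of the limit model can be approximated by stable initial states. For the three-dimensional problem the answer is positive in both perfectly plastic regimes. We do not address this question in the other regimes.

\begin{proposition}\label{prop:initial}
Let $\lambda\in\{0,\infty\}$ and let $z_0\in\cA^\lambda(w(0))$ be stable. Then there are stable states $z^h(0)\in\cA_h(w(0))$ that satisfy \eqref{eq:initial}.
\end{proposition}

\begin{proof}
Write $w=w(0)$ and $z_0=\bw+(u,E,P)$. We first find $\tilde z^h\in\cA_h(w)$ that satisfy \eqref{eq:initial} but need not be stable. Apply Lemma~\ref{lem:reg}, mollify in $y$, and approximate $E$ in $L^2$, changing $P$ so that \eqref{eq:kin} is kept. The masses of the plastic strains stay bounded. By a diagonal argument we may thus assume that $u,E,P,\mu,\kappa$ are smooth and vanish near $\partial\omega$.

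Given $b\in C_c^\infty(\Omega\times\Y;\R^3)$, let $v:=[\int_0^{x_3}b]_h$. Let $\tilde u^h$ be the sum of $w+u$, the Kirchhoff--Love displacement with components $(\eps[\mu]_h,\eps^2[\kappa]_h)$, and $(hv_1,hv_2,h^2v_3)$. Put $\tilde p^h:=[P-(\tr P)\ee_3\otimes\ee_3]_h$ and $\tilde\alpha^h:=\bR(\tilde p^h)$. The hardening energy tends to zero, and
\[
\tilde e^h:=\E_h\tilde u^h-\tilde p^h=\E w+[E+(b+(\tr P)\ee_3)\odot\ee_3]_h+o(1).
\]
Choose $b$ so that the two-scale limit of $\tilde e^h$ approximates $\M_y(\E w+E)$ in $L^2$, and diagonalize again.

Now let $z^h$ minimize $\cQ_h+\cR_h(\cdot-\tilde z^h)$ on $\cA_h(w)$; for $\delta_h=0$ the lower semicontinuity needed here is in \cite{FG12}. The states $z^h$ are bounded, and they are stable by the triangle inequality. If $z$ is a limit point, then Lemma~\ref{lem:abstract}(i) for $z_0$ and Theorem~\ref{thm:lsc} give
\[
\cQ^\lambda(z_0)+\cQ^\lambda(z-z_0)\le\cQ^\lambda(z)+\cR^\lambda(z-z_0)\le\lim_h\cQ_h(\tilde z^h)=\cQ^\lambda(z_0).
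\]
Hence $\cQ^\lambda(z-z_0)=\cR^\lambda(z-z_0)=0$, that is, $z=z_0$. The energies converge because $\cQ_h(z^h)\le\cQ_h(\tilde z^h)$.
\end{proof}

\subsection{Sharpness of the thresholds}\label{ss:sharp}

Let $w(0)=0$. For $\lambda\in[0,\infty]$, let $E^\lambda$ be the elastic strain of an evolution of $(\cA^\lambda,\cQ^\lambda,\cR^\lambda)$ starting from $0$. It exists and is unique by Theorem~\ref{thm:main}, applied with suitable $\delta_h>0$.

\begin{theorem}\label{thm:sharp}
There are a two-phase laminate and a datum $w$ on $[0,1]$, with $w(0)=0$, for which the curves $E^\lambda$, $\lambda\in[0,\infty]$, are pairwise distinct. Consequently, for this plate with $z^h(0)=0$ and $h/\eps_h\to0$, the stresses two-scale converge for all $t$ to those of the model of \cite{BVZ} if and only if $\delta_h\eps_h/h\to\infty$.
\end{theorem}

\begin{proof}
\step1{The material}
The phases are $\Y_\pm:=\{0<\pm y_1<\frac12\}$, with $\nu=\ee_1$ on $\{y_1=0\}$. Put $A_\pm:=\ee_1\otimes\ee_1\pm2\,\ee_1\odot\ee_2$ and, for some $r>0$,
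\[
\bR_\pm(\xi):=|A_\pm:\xi|+r|\xi|,\qquad\C_\pm\xi:\xi:=|\xi|^2\pm6(\xi_\dev)_{11}\xi_{12}+9\xi_{12}^2 .
\]
Then $\C_\pm\xi:\xi\ge\frac13|\xi|^2$ and $\C_\pm(\ee_1\otimes\ee_1)=A_\pm$, so $\C_\pm^\red(\ee_1\otimes\ee_1)=A_\pm$. The hardening tensors are arbitrary. Let $w(t):=t(x_1x_3,0,-\frac12x_1^2)$, so that $\E w(t)=tx_3\,\ee_1\otimes\ee_1$.

With $\rho$ even and $g:=g_1$, define on $\Xi$
\[
V:=\big(x_3g',\ x_3\min\{g',1-g'\},\ -g-\tfrac12x_3^2g''\big),\qquad q_*:=\E_{\ee_1}V .
\]
The field $q_*$ is bounded and trace-free, and has bounded support. We have $(q_*)_{11}=x_3\rho$, and $2(q_*)_{12}=\mp x_3\rho$ for $\pm s>0$. Hence $q_*\in\cC_{\ee_1}$, $c(q_*)=(0,1)$, and $A_\pm:q_*=0$ for $\pm s>0$. Fix $r$ so small that
\begin{equation}\label{eq:small}
\int_\Xi\bR(q_*)=r\|q_*\|_{L^1}<\tfrac1{12}.
\end{equation}

\step2{The evolution for $\lambda=\infty$ is elastic}
The stress $\Sigma(t)=tx_3A_\pm$ of the state $\bw(t)$ satisfies \eqref{eq:redyield}. It is odd in $x_3$, independent of $x'$ and $y_2$, and its entry $11$ is independent of $y$. So \ref{S1} holds, and $\bw(t)$ is stable by Theorem~\ref{thm:hill}. The energy balance is obvious. Hence $E^\infty=\E w$.

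\step3{The evolution for $\lambda<\infty$ is different}
Put $\chi^\lambda:=\lambda(q^\lambda,\beta^\lambda)$ for $0<\lambda<\infty$, and $\chi^0:=0$. Let $\cS^1$ be the set of Lemma~\ref{lem:abstract} for $\lambda=1$; below we use the scalar products of that model. We claim that $(E^\lambda(t),\chi^\lambda(t))\in\cS^1$ for all $\lambda<\infty$. For $\lambda>0$ this holds because $\cA^\lambda$ and $\cR^\lambda$ do not depend on $\lambda\in(0,\infty)$. For $\lambda=0$ it holds because $\cR^0(u,E,P)\le\cR^1(u,E,P,q,\beta)$ by Lemma~\ref{lem:potentials}.

Suppose that $E^\lambda=\E w$ on $[0,1]$. The energy balance gives $\chi^\lambda=0$, so $(\E w(1),0)\in\cS^1$. Take $0\le\psi\in C_c^\infty(\omega)$ with $\int\psi=1$, and consider the state $v$ with $\tilde u=0$,
\[
\tilde E=-\psi x_3\,\ee_1\otimes\ee_1,\qquad\tilde P=\psi x_3\,\ee_1\otimes\ee_1\,\cL^3_x\otimes\cH^1\lfloor\{y_1=0\},\qquad\tilde q=\psi\one_{\{y_1=0\}}q_*,\qquad\tilde\beta=\bR(\tilde q).
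\]
It belongs to $\cA^1(0)$, with $\mu=0$ and $\kappa=\psi k(y_1)$, where $1-k''$ is the periodic Dirac mass at $0$. Now $-\int\Sigma(1):\tilde E=\frac1{12}$, while $\cR^1(v)=\int_\Xi\bR(q_*)$. This contradicts \eqref{eq:small}.

\step4{Different finite values of $\lambda$}
Suppose that $E^\lambda=E^{\lambda'}=:E$ with $0\le\lambda<\lambda'<\infty$. For $\ell\in\{\lambda,\lambda'\}\setminus\{0\}$, inequality \eqref{eq:VI} reads
\begin{equation}\label{eq:VIl}
\langle\dot E-\E\dot w,E-F\rangle+\ell^{-1}\langle\dot\chi^\ell,\chi^\ell-\chi\rangle\le0\qquad\text{for all }(F,\chi)\in\cS^1 .
\end{equation}
Taking $F=E$ gives $\langle\dot\chi^{\lambda'},\chi^{\lambda'}-\chi^\lambda\rangle\le0$ and $\langle\dot\chi^\lambda,\chi^\lambda-\chi^{\lambda'}\rangle\le0$, the latter being trivial if $\lambda=0$. Hence $\chi^\lambda=\chi^{\lambda'}$.

If $\lambda>0$, insert $(F,\chi)=(E,\chi^\lambda)(t\pm\eta)$ in \eqref{eq:VIl}, divide by $\eta$ and let $\eta\downarrow0$. We find $\langle\dot E-\E\dot w,\dot E\rangle+\ell^{-1}\|\dot\chi^\lambda\|^2=0$ for both values of $\ell$, so $\dot\chi^\lambda=0$. In all cases $\chi^{\lambda'}=0$. An evolution for $\lambda'$ with $(q,\beta)=0$ is also an evolution of $(\cA^\infty,\cQ^\infty,\cR^\infty)$. Thus $E^{\lambda'}=E^\infty$, which contradicts Step 3.

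The last assertion follows by applying Theorem~\ref{thm:main} to subsequences along which $\delta_h\eps_h/h$ converges in $[0,\infty]$.
\end{proof}

\section{The simultaneous limit in the remaining regimes}\label{sec:pos}

In this section $0<\gamma\le\infty$, and $\delta_h\to0$ at any rate. The thickness no longer produces a scale finer than the cell, and we show that the interfacial potential is \eqref{eq:RGamma}.

\subsection{The limit model}

With the convention $1/\infty=0$, put $\widetilde\nabla_\gamma:=(\nabla_y,\gamma^{-1}\partial_3)$. Let $\Eg$ and $\widetilde{\Div}_\gamma$ be the associated symmetrized gradient and divergence. The kinematics is that of \cite{BDV1,BDV2}. The class $\cA^{\rm hom}_\gamma(w)$ consists of all
\[
(u,E,P)\in BD_{KL}(\tO)\times L^2(\tO\times\Y;\Msym)\times\Mb(\tO\times\Y;\Mdev)
\]
that equal $(w,\E w,0)$ for $x'\notin\overline\omega$ and satisfy
\begin{equation}\label{eq:kingamma}
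(\E u+b\odot\ee_3)\otimes\cL^2_y+\Eg\mu=E+P
\end{equation}
for some $b\in\Mb(\tO;\R^3)$ and some $\mu\in\Mb(\tO\times\Y;\R^3)$ with zero mean in $y$.

Integrate \eqref{eq:kingamma} against test functions of $x'$, or of $x$ if $\gamma=\infty$. As in Section~\ref{ss:models}, we see that $P$ vanishes on $\tO\times S$, and that $P=\mathbf a\odot\nu$ on $\tO\times\Gs$ for a vector measure $\mathbf a$ with $\mathbf a\cdot\nu=0$. We set
\[
\cQ^{\rm hom}_\gamma(z):=\frac12\int_{\Omega\times\Y}\C E:E,\qquad\cR^{\rm hom}_\gamma(z):=\sum_i\bR_i(P)(\tO\times\Y_i)+\bR_\Gamma(\mathbf a)(\tO\times\Gs).
\]
For a bounded sequence, $z^h\weak z$ now means that $u^h\to u$ weakly* in $BD(\tO)$, and that $e^h$ and $p^h$ two-scale converge to $E$ and $P$.

\subsection{Lower semicontinuity and stability}

\begin{proposition}\label{prop:lscgamma}
If $z^h\in\cA_h(w)$ and $z^h\weak z$, then $z\in\cA_\gamma^{\rm hom}(w)$, $\cQ_\gamma^{\rm hom}(z)\le\liminf_h\cQ_h(z^h)$ and $\cR_\gamma^{\rm hom}(z)\le\liminf_h\cR_h(z^h)$.
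\end{proposition}

\begin{proof}
As before, $u\in BD_{KL}(\tO)$. The mean of $G:=E+P$ in $y$ has planar block $\E u$, and this defines $b$. Taking $\phi=\eps^2[\psi]_h$ in \eqref{eq:SV} gives $\widetilde\nabla_\gamma^2\times G=0$.

Consider a Fourier mode $G_k$ in $y$, with $k\ne0$, in an orthonormal basis with first vector $k/|k|$ and third vector $\ee_3$. There is a unique mode $\mu_k$ for which the entries $11$, $12$ and $13$ of $G_k-\Eg\mu_k$ vanish. By \eqref{eq:cross}, the compatibility equation makes the other entries vanish too. So \eqref{eq:kingamma} holds with a distribution $\mu$ of zero mean in $y$. Mollify in $x'$, or in $x$ if $\gamma=\infty$, and apply the Poincar\'e--Korn inequality on the cell. The mollifications of $\mu$ are then bounded in $L^1$, so $\mu$ is a finite measure.

The inequality for the energy follows from convexity. In the phases, the inequality for the dissipation is Reshetnyak's theorem. On $\tO\times U$, let $P_\pm$ be two-scale limits of $p^h_\pm$ along a subsequence. Then $P=P_-+P_+$, and the two-scale limit of $D^h$ dominates $\bR_-(P_-)+\bR_+(P_+)$. In Lemma~\ref{lem:onesided} let $h\to0$ and then $r\to0$. Since $\gamma>0$, this gives $(\nu\otimes\nu)\times P_\pm=0$ on $\tO\times\Gs$. There $P_\pm=\mathbf a^\pm\odot\nu$, with $\mathbf a^\pm\cdot\nu=0$ and $\mathbf a^-+\mathbf a^+=\mathbf a$. Definition \eqref{eq:RGamma} concludes the proof.
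\end{proof}

\begin{proposition}\label{prop:stabgamma}
If $z^h\in\cA_h(w)$ are stable and $z^h\weak z$, then $z$ is stable.
\end{proposition}

\begin{proof}
\step1{The limit stress}
Let $\Sigma:=\C E$. By \eqref{eq:yield}, $\Sigma_\dev\in K(y)$ a.e. Test \eqref{eq:equil} with $h\int_0^{x_3}\varphi$, where $\varphi\in C_c^\infty(\Omega;\R^3)$, and with $\eps\psi(x')[V]_h$. For a.e.\ $x'$ we obtain
\begin{equation}\label{eq:staticsgamma}
\int_\Y\Sigma\ee_3\,dy=0,\qquad\int_{I\times\Y}\Sigma:\Eg V=0\quad\text{for all }V\in C^1(\overline I\times\Y;\R^3).
\end{equation}
As in Proposition~\ref{prop:stress}, $\Sigma$ is orthogonal to the strains of Kirchhoff--Love displacements with components in $C_c^\infty(\omega)$. If $\gamma<\infty$, Lemma~\ref{lem:pressure} also gives $\Sigma(x',\cdot)\in L^3(I\times\Y)$.

\step2{Reduction to the cell}
We must show $-\int\Sigma:\tilde E\le\cR_\gamma^{\rm hom}(v)$ for $v=(\tilde u,\tilde E,\tilde P)\in\cA_\gamma^{\rm hom}(0)$. By the proof of Lemma~\ref{lem:reg}, we may assume that $v$, $b$ and $\mu$ are smooth in $x'$ with compact support in $\omega$. If $\gamma=\infty$, we may also assume smoothness in $x_3\in\overline I$. To see this, convolve in $x_3$ with an even mollifier $\rho_\eta$ and replace $x_3$ by $\theta x_3$, where $\theta=1-3\eta$. This preserves \eqref{eq:kingamma}, with $\tilde u_3$ replaced by $\theta\tilde u_3$, and increases the dissipation at most by the factor $1/\theta$.

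Now fix $x'$. In both cases $\mu\in L^{3/2}(I\times\Y)$, the measure $\tilde P$ vanishes on $I\times S$, and $\tilde P=a\odot\nu\,\cH^2$ on $I\times\Gs$ with $a\in L^1$. With $F:=\tilde E-\E\tilde u$, it suffices to prove
\begin{equation}\label{eq:cellgamma}
-\int_{I\times\Y}\Sigma:F\le\sum_i\bR_i(\tilde P)(I\times\Y_i)+\int_{I\times\Gs}\bR_\Gamma(y,a)\,d\cH^2 .
\end{equation}

\step3{Duality on the cell}
Extend $\Sigma$ by zero to $\R\times\Y$. By \eqref{eq:staticsgamma}, $\widetilde{\Div}_\gamma\Sigma=0$ there. Take smooth $\vartheta_\pm(x_3)\ge0$ with $\vartheta_-+\vartheta_+=1$ and $\vartheta_\pm=0$ for $\pm x_3<-\frac14$. Mollifying in $(x_3,y)$, put
\[
\Sigma_\eta:=\rho_\eta*\sum_\pm(\vartheta_\pm\Sigma)(x_3\pm2\eta,y)\ \in\ C_c^\infty(I\times\Y;\Msym).
\]
Then $\Sigma_\eta\to\Sigma$ in $L^2$ and $\int_\Y\Sigma_\eta\ee_3\,dy=0$. Since $\vartheta_-'+\vartheta_+'=0$, we have $\widetilde{\Div}_\gamma\Sigma_\eta\to0$ in $L^3$; for $\gamma=\infty$ this divergence is zero. Testing \eqref{eq:kingamma} with $\Sigma_\eta$ therefore gives
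\[
-\int\Sigma:F=\lim_{\eta\to0}\int(\Sigma_\eta)_\dev:d\tilde P .
\]
The fields $(\Sigma_\eta)_\dev$ are uniformly bounded, and lie in $(1+C\eta)K_i$ at each point of $I\times\Y_i$ for small $\eta$. By Fatou's lemma, the phases contribute at most the sum in \eqref{eq:cellgamma}.

On $I\times\Gs$, the components of $\Sigma_\eta\nu$ orthogonal to $\nu$ are uniformly bounded. Let $\mathbf t$ be a weak* limit point of them, so that the interface contributes $\int\mathbf t\cdot a$. Let $V\in C_c^1(I\times U;\R^3)$ with $V\cdot\nu=0$. Integrate by parts with $\Sigma_\eta$ on $\{\dd>0\}$, and then use \eqref{eq:staticsgamma} with the field $g_r'(\dd)V$. We get
\[
\int_{I\times\Gs}\mathbf t\cdot V\,d\cH^2=-\int_{\{\dd>0\}}\Sigma:\Eg V=\lim_{r\to0}\int\rho_r(\dd)\,\Sigma:(V\odot\nu).
\]
With $\rho$ supported in $\{\pm t>0\}$, the limit is at most $\int_{I\times\Gs}\bR_\pm(V\odot\nu)\,d\cH^2$. So a.e.\ we have $\mathbf t\cdot a'\le\bR_\pm(a'\odot\nu)$ for all $a'\perp\nu$. Hence $\mathbf t\cdot a\le\bR_\Gamma(y,a)$, which proves \eqref{eq:cellgamma}.
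\end{proof}

\subsection{Two-scale quasistatic evolution}

\begin{theorem}\label{thm:gamma}
Let $\eps_h\to0$, $0\le\delta_h\to0$ and $h/\eps_h\to\gamma\in(0,\infty]$. Let $z^h$ be quasistatic evolutions of $(\cA_h,\cQ_h,\cR_h)$ for the datum $w$, with $z^h(0)\weak z_0$ and $\cQ_h(z^h(0))\to\cQ_\gamma^{\rm hom}(z_0)$. Then, along a subsequence, $z^h(t)\weak z(t)$ for every $t$, where $z$ is a quasistatic evolution of $(\cA_\gamma^{\rm hom},\cQ_\gamma^{\rm hom},\cR_\gamma^{\rm hom})$ with $z(0)=z_0$. The strain $E$ is unique. Along the whole sequence, $e^h(t)\to E(t)$ strongly two-scale, and the stored and dissipated energies converge.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}, with Proposition~\ref{prop:lscgamma} in place of Theorem~\ref{thm:lsc}, and with Proposition~\ref{prop:stabgamma} in Step 2. The work term converges because $\sigma^h(t)$ two-scale converges to $\C E(t)$.
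\end{proof}

Every sequence $(h,\eps_h,\delta_h)\to0$ has a subsequence along which $\gamma_h$ and $\delta_h/\gamma_h$ converge in $[0,\infty]$. Theorems~\ref{thm:main} and \ref{thm:gamma} therefore cover all relative rates of the three parameters.

\end{document}
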